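# Class numbers of imaginary quadratic points on $X_1(16)$: a short proof by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derickx proved that if an elliptic curve over an imaginary quadratic field $K\not\cong\mathbb Q(\sqrt{-15})$ has a $K$-rational point of order 16, then 10 divides the class number of $K$. His proof depends on extensive machine computation. We give a short proof that can be checked by hand.

## 1. Introduction

Write $h_K$ for the class number of $K$. The following theorem of Derickx [D] answers a question of Krumm [K, 2.6.13].

**Theorem.** *Let $K$ be an imaginary quadratic field with $Y_1(16)(K)\ne\emptyset$. Then $h_K$ is even. If $K\not\cong\mathbb Q(\sqrt{-15})$, then $10\mid h_K$.*

**Previous work.** The only earlier proof I know is that of [D], which relies on more than forty claims verified in Magma. Divisibility by 2 is proved there by a case analysis involving eight curves of genus one, ten of genus three, and Chabauty computations on four of genus two.

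For divisibility by 5, Derickx extends a cuspidal divisor class of order 5 to the minimal regular model of $X_1(16)$ and pulls it back to an ideal class, refining a method of Gillibert and Levin [GL]. If this class is trivial, he obtains a rational point on a genus two curve whose Jacobian has rank 3. He finds all such points by machine, using two-cover descent [BS] and elliptic curve Chabauty [B] (see also [FW]).

**What is new.**

1. Divisibility by 2 is reduced directly to Fermat's theorem on $X^4\pm Y^4=Z^2$. No rank computation or Chabauty argument is needed (§2).
2. Regular models, intersection theory and the machine computation of a quotient curve are replaced by a short calculation with two elements of norm one (§3).
3. The rational points on the genus two curve are found by hand. After a short 2-descent, the Chabauty step reduces to the linear independence of $1,\alpha,(\alpha+1)^2$ in $\mathbb F_{27}=\mathbb F_3(\alpha)$. No Mordell–Weil basis, saturation or sieve is needed (§4).

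The plan for divisibility by 5 remains Derickx's, as do the genus two curve and the cubic field of §4. No result of [D] is assumed.

**Starting point.** Like [D], we quote Krumm's description of the quadratic points [K, Theorem 2.6.12]. The curve $X_1(16)$ has the model
$$y^2=F(x)=x(x^2+1)(x^2+2x-1),$$
and every quadratic point of $Y_1(16)$ has $x\in\mathbb Q$. Also $Y_1(16)(\mathbb Q)=\emptyset$ [M]. Everything else we quote is textbook material.

So $K=\mathbb Q(\sqrt{F(x)})$ for some $x\in\mathbb Q$ with $F(x)<0$. This inequality means that $x<-1-\sqrt2$ or $0<x<\sqrt2-1$. Since $F(-1/x)=F(x)/x^6$, we may assume throughout that
$$K=\mathbb Q\big(\sqrt{F(x)}\big),\qquad x\in\mathbb Q,\quad 0<x<\sqrt2-1 .$$

## 2. Divisibility by 2

By Fermat's theorem [E], neither of the equations $X^4\pm Y^4=Z^2$ has a solution in positive integers. For positive integers it follows that:

* **(F1)** $X^4+Y^4=2Z^2$ implies $X=Y$, because $Z^4-(XY)^4=\big((X^4-Y^4)/2\big)^2$.
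* **(F2)** $X^4-Y^4=2Z^2$ is impossible, because it gives $Z^4+(XY)^4=\big((X^4+Y^4)/2\big)^2$.

Recall also that an odd prime dividing a sum of two coprime squares is $1\bmod 4$.

Suppose that $h_K$ is odd. By genus theory only one prime ramifies in $K$. So $K=\mathbb Q(\sqrt{-\ell})$, where $\ell$ is $1$, $2$, or a prime congruent to $3 \bmod 4$. Write $x=r/s$ with coprime integers $0<r<s$, and put
$$A=r^2+s^2,\qquad B=s^2-2rs-r^2>0 .$$
Let $e=1$ if $rs$ is even and $e=2$ if $rs$ is odd. Then $A/e$ and $B/e$ are odd. Since $A+B=2s(s-r)$ and $A-B=2r(s+r)$, the four numbers
$$r,\quad s,\quad A/e,\quad B/e$$
are pairwise coprime. Their product is $\ell$ times a square. Hence at least three of them are squares, and any of them that is $1\bmod 4$ is a square.

In particular $A=ez^2$ with $z>0$. By Fermat's theorem and (F1), $r$ and $s$ are not both squares. So $B=ew^2$, and $z,w$ are odd and coprime. The equation $2s(s-r)=e(z^2+w^2)$ shows that $s$ is an odd divisor of $z^2+w^2$, so $s\equiv1\pmod 4$. Thus **$s$ is a square and $r$ is $\ell$ times a square.**

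Put $(\sigma,\tau)=(s,r)$ if $e=1$, and $(\sigma,\tau)=\big(\frac{s-r}2,-\frac{s+r}2\big)$ if $e=2$. In both cases $\sigma$ and $\sigma-\tau$ are positive and coprime, $\tau\neq0$, and
$$\sigma^2+\tau^2=z^2,\qquad w^2+2\tau^2=(\sigma-\tau)^2 .$$
The second equation, read modulo 8, shows that $\tau$ is even. For a suitable sign of $w$, the usual parametrizations of these two equations give
$$(\sigma,\tau,z)=(M^2-N^2,\ 2MN,\ M^2+N^2),$$
$$(\sigma-\tau,\tau,w)=(m^2+2n^2,\ 2mn,\ m^2-2n^2),$$
with $M,m>0$ and $\gcd(M,N)=\gcd(m,2n)=1$. Since $MN=mn$, taking $a=\gcd(M,m)$ gives
$$M=ac,\quad N=bd,\quad m=ad,\quad n=bc .$$
Here $a,b,c,d$ are nonzero and pairwise coprime, $a,c,d>0$, and $a$ is odd.

Comparing the two expressions for $\sigma-\tau$ gives one relation, which we write in two ways:
$$c^2(a^2-2b^2)=2abcd+d^2(a^2+b^2),\qquad a^2(c^2-d^2)=2abcd+b^2(2c^2+d^2).\tag{1}$$
Put $W=ab+d(a^2+b^2)/c$ and $V=cd+b(2c^2+d^2)/a$. By (1),
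$$W^2=a^2b^2+(a^2+b^2)(a^2-2b^2)=a^4-2b^4,\qquad 2cdW=z+w,$$
$$V^2=c^2d^2+(2c^2+d^2)(c^2-d^2)=2c^4-d^4,\qquad 2abV=z-w .$$
So $V$ and $W$ are coprime integers. As $z^2-w^2=2\tau(\sigma+\tau)$, we have $VW=\sigma+\tau$.

**Case $e=1$.** Here $M^2=s+N^2$ is a sum of two coprime squares, so every prime factor of $a$ is $1\bmod 4$. Since $r=2abcd$ is $\ell$ times a square, $a=u^2$ for some $u>0$. The equation $W^2=a^4-2b^4$, read modulo 8, shows that $b$ is even. The coprime positive integers $(a^2\pm W)/2$ have product $8(b/2)^4$, so they are $X^4$ and $8Y^4$ in some order. Adding them gives $u^4-X^4=2(2Y^2)^2$, contrary to (F2).

**Case $e=2$.** Here $VW=-r$, so $|W|$ or $|V|$ is a square $u^2$ with $u>0$. If $|W|=u^2$, then $a^4-u^4=2b^4$, contrary to (F2). If $|V|=u^2$, then $d^4+u^4=2c^4$, so (F1) gives $c=d$, and hence $c=d=1$. Now (1) gives $2a=-3b$, so $(a,b)=(3,-2)$. But then $s=\sigma-\tau=17$ is not a square.

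Hence $h_K$ is even. ∎

## 3. Divisibility by 5

We use the following statement, which is proved in §4.

**Proposition.** *If $t\in\mathbb Q$ and $f(t)=-t^6+55t^4+5t^2+5$ is a square in $\mathbb Q$, then $t\in\{\pm1,\pm2\}$.*

Suppose that $5\nmid h_K$. We must show that $K=\mathbb Q(\sqrt{-15})$. A bar denotes conjugation in $K$.

### 3.1. Extracting a fifth root

Put $k=(1+x)/(1-x)>1$. Then $F(x)=4(k^4-1)(k^2-2k-1)/(k+1)^6$, so
$$K=\mathbb Q(w),\qquad w^2=(k^4-1)(k^2-2k-1).$$
Define
$$g_1=\frac{k^3-k^2-k-1+w}{2k},\qquad g_2=\frac{k^3-k^2+k+1+w}{2k^2}.$$
Both have norm 1, since $w^2=(k^3-k^2-k-1)^2-4k^2=(k^3-k^2+k+1)^2-4k^4$. Using $1/g_i=\bar g_i$, we read off
$$g_1+g_1^{-1}=k^2-k-1-k^{-1},\qquad g_2+g_2^{-1}=k-1+k^{-1}+k^{-2},\tag{2}$$
$$k^2g_2-kg_1=k+1,\qquad g_1+k/g_2=k^2-k.\tag{3}$$

We claim that $5\mid v(g_1^2g_2)$ for the valuation $v$ at every prime of $K$. Replacing $v$ by its conjugate preserves $v(k)$ and changes the sign of both $v(g_i)$.

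* If $v(k)=0$, then $v(g_1)=v(g_2)=0$ by (2).
* If $v(k)=-n<0$, then by (2) we may assume $v(g_1)=2n$. The second equation of (3) gives $v(g_2)=n$.
* If $v(k)=n>0$, then by (2) we may assume $v(g_1)=-n$. The same equation gives $v(g_2)=2n$.

This proves the claim. So $(g_1^2g_2)$ is the fifth power of a fractional ideal, which is principal because $5\nmid h_K$. Every unit of $K$ has order dividing 12 and is therefore a fifth power. Hence $g_1^2g_2=a^5$ for some $a\in K$, and $a\bar a=1$.

Put $b=ka^2/g_1$. Then $b\bar b=k^2$, $kg_1=a^2\bar b$ and $k^2g_2=ab^2$. So (3) becomes
$$b^2-a\bar b=(k+1)\bar a,\qquad a^2+\bar a\bar b=(k-1)b.\tag{4}$$

If $a\in\mathbb Q$, then $a=\pm1$, and $b\notin\mathbb Q$ because $g_1\notin\mathbb Q$. The imaginary part of the second equation of (4) gives $k-1=-a$. So $k=2$ and $K=\mathbb Q(\sqrt{-15})$, as required. It remains to rule out $a\notin\mathbb Q$.

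### 3.2. The genus two curve

Suppose $a\notin\mathbb Q$. Write $a=a_0+\omega$ and $b=b_0+z\omega$, where $a_0,b_0,z\in\mathbb Q$ and $\bar\omega=-\omega\ne0$. The coefficients of $\omega$ in (4) give
$$za_0+(2z-1)b_0=-(k+1),\qquad (2-z)a_0-b_0=(k-1)z .$$
If $z=1$, these give $a_0=-1$, and then $a\bar a=1$ forces $\omega=0$. So $z\neq1$.

The system has determinant $2\Delta$, where $\Delta=z^2-3z+1\neq0$. Solving it gives
$$\Delta(b_0-za_0)=(z^3-z+1)k-(z^3+z-1),$$
$$\Delta(b_0+za_0)=-(z^3-z^2-1)k+(z^3-z^2+1).$$
On the other hand, $b_0^2-z^2a_0^2=b\bar b-z^2a\bar a=k^2-z^2$. Multiplying the two equations, collecting terms and cancelling a factor $z-1$, we obtain
$$(z^5-5z^2+5z)\,k^2-2(z^5-1)\,k+(5z^4-5z^3+1)=0.\tag{5}$$
The discriminant of (5) with respect to $k$ is $4\Delta^2S(z)$, where
$$S(z)=z^6+z^5-5z^3+z+1=\frac{(z-1)^6}{64}\,f\Big(\frac{z+1}{z-1}\Big).$$
So $S(z)$ is a square, and the Proposition gives $z\in\{0,\frac13,3\}$. For these values (5) becomes, respectively,
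$$2k+1=0,\qquad (k+1)(271k+213)=0,\qquad (k-1)(213k-271)=0 .$$
As $k>1$, we get $k=271/213$ and $x=29/242$. Then
$$242^6F(x)=-29\cdot(2\cdot11^2)(5\cdot109^2)(7\cdot79^2),$$
so $K=\mathbb Q(\sqrt{-2030})$.

In $\mathcal O_K=\mathbb Z[\sqrt{-2030}]$, the element $20+\sqrt{-2030}$ has norm $2\cdot5\cdot3^5$ and is not divisible by 3. The primes 2 and 5 ramify and 3 splits. So the square of this element generates $10\,\mathfrak l^{10}$, for a prime $\mathfrak l$ above 3. Thus $\mathfrak l^{10}$ is principal. But $\mathfrak l^2$ is not, since the only elements of $\mathcal O_K$ of norm 9 are $\pm3$. Hence $5\mid h_K$, a contradiction. ∎

## 4. Proof of the Proposition

### 4.1. A cubic field

Let $L=\mathbb Q(\alpha)$, where $\alpha^3-\alpha^2+2\alpha+2=0$. All identities in $L$ below can be checked using
$$\alpha^3=\alpha^2-2\alpha-2,\qquad \alpha^4=-\alpha^2-4\alpha-2 .$$
The cubic has discriminant $-200$. None of $-50,-8,-2$ is the discriminant of a cubic field, by the theorems of Stickelberger and Minkowski. So $\mathcal O_L=\mathbb Z[\alpha]$. Put
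$$\rho=-2\alpha-1,\qquad \eta=\alpha^2-\alpha-1=\tfrac12\alpha^2(\alpha+1),\qquad \mathfrak p=(\alpha),\qquad\mathfrak q=(\alpha+1).$$
The norms of $\alpha,\ \alpha+1,\ \rho,\ \eta$ are $-2,\ 2,\ 5,\ 1$. We have
$$(2)=\mathfrak p^2\mathfrak q,\qquad (5)=(\rho)^3,\qquad (1-\alpha^2)=\mathfrak q^3,$$
and 3 is inert. The Minkowski bound is less than 5, so $L$ has class number 1. We record four local facts.

* At the unique real place, $-1<\alpha<-\frac12$. So $\eta$, $-\alpha$, $\alpha+1$ and $\rho$ are positive.
* In $\mathcal O_L/(\rho)=\mathbb F_5$ we have $\alpha=2$. So $-1$ and $\eta$ are squares there, while $-\alpha$ and $\alpha+1$ are not.
* In $L_{\mathfrak q}=\mathbb Q_2$, Hensel's lemma gives $\alpha\equiv5\pmod 8$. So $\eta\equiv3$ and $\rho\equiv5\pmod 8$.
* Modulo $\mathfrak p^2$, the square of every $\mathfrak p$-adic unit is $1$, and $-\rho\equiv1$, but $\pm\eta\equiv1+\alpha$.

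In particular $\eta$ is a positive unit that is not a square. As the unit rank is 1, the units modulo squares are represented by $\pm1,\pm\eta$.

Put $\pi=5/\rho^2=12\alpha^2-20\alpha+37$ and
$$q(t)=(t^2+\rho)^2-4\rho\alpha^2t^2=t^4+(\pi-55)t^2+\rho^2 .$$
Since $\pi(\pi-55)=\rho^2+5$, for rational $t$ we have
$$f(t)=(\pi-t^2)\,q(t)=N_{L/\mathbb Q}(\pi-t^2)\neq0 .$$
We shall need three values of $q$:
$$q(1)=16\eta,\qquad q(\pm2)=(2\alpha^2+6\alpha-1)^2,\qquad 81\eta\, q(5/3)=16(17+15\alpha-13\alpha^2)^2.\tag{6}$$
Both sides of the second identity equal $52\alpha^2-76\alpha-55$. Both sides of the third equal $16(731+614\alpha-776\alpha^2)$.

**Lemma 1.** *If $t\in\mathbb Q$ and $f(t)$ is a square, then $q(t)\in\delta L^{*2}$ for some $\delta\in\{1,\eta\}$.*

*Proof.* It suffices to prove this for $\beta=\pi-t^2$ in place of $q(t)$. At a prime where $t$ is not integral, $\beta$ has even valuation, so consider primes where $t$ is integral.

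The polynomial $X^3-55X^2-5X-5$ has discriminant $-2^{17}5^2$. So a prime not dividing 10 cannot divide both $\beta$ and $q(t)$, and $\beta$ has even valuation there. At $\mathfrak q$ we have $\pi\equiv5\pmod 8$, so the valuation is 0 or 2.

Since the norm of $\beta$ is a square, its valuations at $\mathfrak p$ and $(\rho)$ are even too, and $\beta$ is positive at the real place. So $\beta$ is a positive unit times a square. ∎

### 4.2. Two rank bounds

For $\delta\in\{1,\eta\}$ consider the elliptic curve
$$E_\delta:\quad \delta y^2=x(x-\rho)(x-\rho\alpha^2).$$

**Lemma 2.** *$E_\eta(L)$ has rank at most 2, and $E_1(L)$ has rank at most 1.*

*Proof.* By complete 2-descent [S, X.1.4], the map
$$(x,y)\longmapsto(d_1,d_2)=\big(\delta x,\ \delta(x-\rho)\big)$$
induces an embedding of $E_\delta(L)/2E_\delta(L)$ in $(L^*/L^{*2})^2$. Here $(0,0)$ is sent to $(1,-\delta\rho)$ and $(\rho,0)$ to $(\delta\rho,1-\alpha^2)$. So the 2-torsion points realize all four parities of the valuations of $(d_1,d_2)$ at $(\rho)$. Let $H$ be the subgroup of the image on which both of these valuations are even. Then $|H|=2^{\operatorname{rank}E_\delta(L)}$.

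Take a point $(x,y)$ with image $(d_1,d_2)\in H$; necessarily $y\ne0$. As usual, for each root $e_i$ of the cubic, $x-e_i$ has even valuation at the primes not dividing $\prod_{j\neq i}(e_i-e_j)$. Also $x>0$ at the real place. Thus
$$d_1\in\langle\eta,-\alpha\rangle,\qquad d_2\in\langle-1,\eta,\alpha+1\rangle .$$
Both $x$ and $x-\rho$ have even valuation at $(\rho)$, so $v_\rho(x)\le0$. Therefore the ratios of $\delta x$, $\delta(x-\rho)$ and $\delta(x-\rho\alpha^2)$ are $1$ modulo $\rho$. Their product is a square, so each is a square in the completion at $(\rho)$. This leaves
$$d_1\in\{1,\eta\},\qquad d_2\in\{\pm1,\pm\eta\}.$$

*Let $\delta=\eta$.* If $(d_1,d_2)=(1,-1)$, then $\eta\rho=\eta x-\eta(x-\rho)$ is a sum of two squares. This is impossible in $L_{\mathfrak q}=\mathbb Q_2$, where $\eta\rho\equiv7\pmod8$. So $|H|\le4$.

*Let $\delta=1$.* Work first in $L_{\mathfrak q}=\mathbb Q_2$, where $x-\rho$ has even valuation. If this valuation is positive, then $x\equiv\rho\equiv1\pmod4$. Otherwise $(x-\rho\alpha^2)/(x-\rho)\equiv1\pmod 8$, so the equation of $E_1$ shows that $x$ is a square in $\mathbb Q_2$. In both cases $d_1\ne\eta$, so $x$ is a square in $L$.

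Now $d_2$ is represented both by $x-\rho$ and by $(x-\rho\alpha^2)/x$. The first is $1\bmod\mathfrak p^2$ if $v_{\mathfrak p}(x)>0$, and the second is $1\bmod\mathfrak p^2$ otherwise. So $d_2\ne\pm\eta$, and $|H|\le2$. ∎

### 4.3. Three 3-adic logarithms

Let $L_3=\mathbb Q_3(\alpha)$ be the unramified cubic extension of $\mathbb Q_3$, with ring of integers $\mathcal O$. Write $u\approx u'$ if $u/u'\in1+3\mathcal O$. Modulo 3 we have $(\alpha^2+1)^2\equiv\eta$ and $(\alpha^2+1)(\alpha+1)^2\equiv1$. So we can fix $\sqrt\eta\in\mathcal O$ with
$$\sqrt\eta\approx\alpha^2+1,\qquad 1/\sqrt\eta\approx(\alpha+1)^2 .$$
Let $G_1=E_1(L)$, and let $G_\eta$ be the image of $E_\eta(L)$ under $(x,y)\mapsto(x,\sqrt\eta\,y)$. Both are subgroups of $E_1(L_3)$.

The curve $E_1$ has good reduction at 3. The logarithm of its formal group extends to a homomorphism $\log:E_1(L_3)\to L_3$ [S, IV.5–6 and VII.2]. On each residue disc it is given, up to a constant, by termwise integration of the invariant differential $dx/2y$. This differential has integral coefficients in a local parameter, and $s^n/(n+1)\in3\mathcal O$ for $s\in3\mathcal O$ and $n\ge1$. So the linear term dominates:

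* **(L1)** If $x(P)\notin\mathcal O$, then $\log P\approx-x(P)/y(P)$.
* **(L2)** If $P\ne P'$ are integral and congruent modulo 3, and $y(P')$ is a unit, then
$$\log P-\log P'\approx\frac{x(P)-x(P')}{2y(P')}.$$

For $t\in\mathbb Q^*$ with $q(t)\in\delta L^{*2}$, define
$$P(t)=\left(\frac{(t^2+\rho)^2}{4t^2},\ \frac{(t^4-\rho^2)\sqrt{q(t)}}{8t^3}\right).$$
This is a point of $G_\delta$, because its first coordinate $x$ satisfies $x-\rho=(t^2-\rho)^2/4t^2$ and $x-\rho\alpha^2=q(t)/4t^2$. When $t\equiv1\pmod3$ we choose the sign so that $\sqrt{q(t)}\approx\sqrt\eta$. By (6),
$$P(1),\ P(5/3)\in G_\eta,\qquad P(-2)\in G_1 .$$

**First logarithm.** For $t=5/3$ the coordinates of $P(t)$ satisfy $x\approx t^2/4$ and $y\approx\pm t^3/8$. By (L1),
$$\log P(5/3)\approx\pm3.\tag{7}$$

**Second logarithm.** We have $P(1)=\big(\alpha^2,\,-2\alpha(\alpha+1)\sqrt\eta\big)$. Put
$$R=P(1)+(0,0)=\big(\rho^2,\ 2\rho^2(\alpha+1)\sqrt\eta/\alpha\big).$$
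Since $\rho^2(\alpha+1)=12\alpha^2-3\alpha-7$, we have $y(R)\approx\sqrt\eta/\alpha$. The duplication formula gives
$$x(2R)=\frac{(\rho^4-\rho^2\alpha^2)^2}{4y(R)^2}=\frac{(3\alpha+1)^2}{8(\alpha+1)},$$
and therefore
$$x(2R)-x(R)=\frac{3(19+10\alpha-29\alpha^2)}{8(\alpha+1)}\approx3(\alpha^2+1)\approx3\sqrt\eta .$$
So $2R\equiv\pm R\pmod 3$. The sign is minus, since $R$ does not reduce to the origin. Applying (L2) to $2R$ and $-R$ gives $3\log R\approx3\alpha$. As $(0,0)$ is torsion,
$$\log P(1)=\log R\approx\alpha.\tag{8}$$

**Third logarithm.** Let $t\neq t_0$ both be $1\bmod 3$, with $P(t)$ and $P(t_0)$ defined. Both points are congruent to $P(1)$ modulo 3. The element $1-\rho^2=-4\alpha(\alpha+1)$ is a unit of $\mathcal O$. We have $2y(P(t_0))\approx(1-\rho^2)\sqrt\eta$ and
$$x(P(t))-x(P(t_0))=\frac{t^2-t_0^2}4\Big(1-\frac{\rho^2}{t^2t_0^2}\Big)\approx\frac{(t-t_0)(1-\rho^2)}2 .$$
By (L2),
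$$\log\big(P(t)-P(t_0)\big)\approx\frac{t-t_0}{2}\,(\alpha+1)^2.\tag{9}$$
In particular, (8) and (9) give $\log P(-2)\approx\alpha$.

### 4.4. Conclusion

Let $f(t)$ be a square. If $v_3(t)>0$ then $f(t)\equiv-1\pmod3$, and if $v_3(t)<0$ then $f(t)/t^6\equiv-1\pmod 3$. Both are impossible, so after replacing $t$ by $-t$ if necessary we have $t\equiv1\pmod3$. By Lemma 1, $P(t)$ is defined and lies in $G_\eta$ or $G_1$.

The elements $1,\alpha,(\alpha+1)^2$ are linearly independent over $\mathbb F_3$ in $\mathcal O/3\mathcal O$. So any three elements of $\mathcal O$ congruent to them modulo 3 are linearly independent over $\mathbb Q_3$. By (7)–(9), this gives the following.

* If $P(t)\in G_\eta$ and $t\ne1$, then $P(5/3)$, $P(1)$ and $P(t)-P(1)$ are three independent points of $G_\eta$.
* If $P(t)\in G_1$ and $t\neq-2$, then $P(-2)$ and $P(t)-P(-2)$ are two independent points of $G_1$.

Both conclusions contradict Lemma 2. So $t=1$ or $t=-2$. This proves the Proposition and completes the proof of the Theorem. ∎

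## References

[B] N. Bruin, *Chabauty methods using elliptic curves*, J. reine angew. Math. **562** (2003), 27–49.

[BS] N. Bruin and M. Stoll, *Two-cover descent on hyperelliptic curves*, Math. Comp. **78** (2009), 2347–2370.

[D] M. Derickx, *Class groups of imaginary quadratic points on $X_1(16)$*, arXiv preprint, July 2025.

[E] L. Euler, *Vollständige Anleitung zur Algebra*, St. Petersburg, 1770, Part II, Section II, Chapter 13.

[FW] E. V. Flynn and J. L. Wetherell, *Finding rational points on bielliptic genus 2 curves*, Manuscripta Math. **100** (1999), 519–533.

[GL] J. Gillibert and A. Levin, *Pulling back torsion line bundles to ideal classes*, Math. Res. Lett. **19** (2012), 1171–1184.

[K] D. Krumm, *Quadratic points on modular curves*, Ph.D. thesis, University of Georgia, 2013.

[M] B. Mazur, *Modular curves and the Eisenstein ideal*, Publ. Math. IHÉS **47** (1977), 33–186.

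[S] J. H. Silverman, *The Arithmetic of Elliptic Curves*, 2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.
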